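# Exact Sparsity Thresholds for Efficient Inference in Panel Data with Interactive Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a panel with interactive effects, weighted principal components (WPC) with the true inverse error covariance is the efficient benchmark for the slope. Bai and Liao (2013) attained this benchmark with an estimated weight, for Gaussian errors and under restrictions on the shape of the panel and on the number and size of the correlations. We determine exactly when it can be attained. For errors with exponential-type tails, and for all panel shapes with $T$ at least a fixed power of $\log N$, we give a necessary and sufficient condition on the sparsity of the error covariance, including the logarithmic factors. With at most $m$ nonzero entries per row, the condition is $m^2\log(2+N/T)=o(T)$ when $T=O(N)$, and $m^2=o(N\log N)$ when $T/N\to\infty$. We also obtain the minimax rate for the slope beyond this threshold. The bias correction rests on a weighted convergence rate that is faster than the minimax rate in operator norm.

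## 1 Introduction

A sparse $N\times N$ covariance matrix $\Sigma$ can be estimated from $T$ observations with operator-norm error of order $m(\log N/T)^{(1-q)/2}$, where $m$ bounds the row sums $\sum_j|\Sigma_{ij}|^q$ (Bickel and Levina 2008; Cai and Zhou 2012). Often the estimate is only an input to inference on a few structural parameters. Bai and Liao (2013) asked when it can replace $\Sigma$ without loss of efficiency, and gave sufficient conditions through a notion of *weighted convergence*. This paper gives necessary and sufficient conditions in their panel model.

### 1.1 Panel data model with interactive effects

Consider
$$y_{it}=X_{it}'\beta+\lambda_i'f_t+u_{it},\qquad i\le N,\ t\le T. \tag{1.1}$$
The slope $\beta\in\mathbb R^d$ is of interest. The loadings $\lambda_i$ and factors $f_t$ in $\mathbb R^r$ are unobserved and may be related to the regressors. The vectors $u_t=(u_{1t},\dots,u_{Nt})'$ are i.i.d. with covariance $\Sigma$. WPC minimizes $\sum_t(Y_t-X_t\beta-\Lambda f_t)'W(Y_t-X_t\beta-\Lambda f_t)$, and the infeasible choice $W=\Sigma^{-1}$ is the benchmark.

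Theorem 5.1 of Bai and Liao (2013) shows that a thresholded estimate of $\Sigma$ yields the same limit law. It assumes Gaussian errors, $N/T\to\infty$, $q<1/2$, and
$$m=o\big(\min\{N^{-1/4}(T/\log N)^{(1-q)/2},\ N^{1/4-q/2}\}\big), \tag{1.2}$$
which forces $N=o(T^2)$. It also assumes that $\Sigma$ has $O(N)$ large entries, separated in size from the others, and that the others have a bounded absolute sum. The non-Gaussian case is left open there.

### 1.2 Summary of contributions

First, we show that some estimator attains the benchmark uniformly over the sparsity class **if and only if** the following holds. Here $q\in[0,1)$, and no separation of entries or Gaussianity is required.

| Shape | Necessary and sufficient condition |
|---|---|
| $T=O(N)$ | $m=o\big(\{T/\log(2+N/T)\}^{(1-q)/2}\big)$ |
| $T/N\to\infty$ | $m=o\big(N^{1/2}T^{-q/2}(\log N)^{(1-q)/2}\big)$ |

For $q=0$ and $N\asymp T$, the threshold is $m=o(\sqrt N)$. For $q>0$, a panel can be too long for the benchmark to be attainable, even when $m$ is bounded.

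Second, under a much weaker sparsity bound, the minimax rate for $\beta$ is
$$\frac1{\sqrt{NT}}+\frac1N\min\Big\{1,\ \frac{m}{(T\log N)^{(1-q)/2}}\Big\}. \tag{1.3}$$
The logarithm is in the denominator. A bias correction based on the operator-norm rate would lose a factor $(\log N)^{1-q}$ in the second term.

The closest work is Bai and Liao (2013) and its published version, Bai and Liao (2017), which shows that the weight also removes the bias due to cross-sectional correlation. Numbered comparisons below refer to the 2013 version. Without interactive effects, Bai, Choi and Liao (2021) observe that skewed errors bias plug-in GLS unless $N=o(T)$. We therefore modify the plug-in estimator. Unweighted least squares and its biases are studied by Bai (2009), Moon and Weidner (2017), and Gong and Kim (2024, 2026). Higgins (2021) treats fixed $T$, and Zhu (2019) studies minimax questions with weak factors. We know of no earlier necessary condition on $\Sigma$ for efficiency in (1.1).

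Several tools are borrowed.

- Sample splitting follows Schick (1986), and the eigenvalue expansion of the criterion follows Moon and Weidner (2017).
- The pilot iterates the estimator of Fan, Liao and Mincheva (2013) in the manner of Netrapalli et al. (2014). Its entrywise analysis is akin to Fan, Wang and Zhong (2018).
- The bias correction adapts Fourier estimators of a null location (Jin and Cai 2007; Kotekal and Gao 2024). The logarithmic gain is known in that scalar problem.
- The lower bounds use moment matching (Cai and Low 2011) and row-wise priors (Cai and Zhou 2012).

Section 2 describes the two costs of estimating $\Sigma$. Section 3 constructs the estimator and gives its limit law. Section 4 shows that the conditions are sharp, and Section 5 concludes. Proofs are in the appendices.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\langle A,B\rangle=\operatorname{tr}(A'B)$. The norms $\|\cdot\|_{\max}$, $\|\cdot\|_1$ and $\|\cdot\|_{2,\infty}$ are the largest absolute entry, absolute row sum and Euclidean row norm. For symmetric $G$, $\nu_j(G)$ is the $j$th largest eigenvalue and $\Pi(G)$ projects on the leading $r$ eigenvectors. $A^+$ is the Moore–Penrose inverse, $P_A=AA^+$ and $M_A=I-P_A$. "W.p.a.1" means with probability approaching one.

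## 2 Two Costs of Estimating a Large Covariance

Write (1.1) as $Y=X(\beta)+\Lambda F'+U$, where $X(b)=\sum_kb_kX^k$ and each $X^k$ is $N\times T$. Define
$$Q_W=W-W\Lambda(\Lambda'W\Lambda)^{-1}\Lambda'W,\qquad Q=Q_{\Sigma^{-1}},\qquad V_{kl}=\frac{\langle X^k,QX^lM_F\rangle}{NT}.$$
The benchmark variance is $V^{-1}/(NT)$; the matrix $V$ is Bai and Liao's $V(F_0)$.

Suppose we run WPC with weight $W$ after subtracting a matrix $A$ from the residual covariance. Informally (Lemma A.4 is the precise statement), the $k$th score is
$$\frac{\langle Q_WX^kM_F,U\rangle}{NT}+\frac{\langle B,A-\Sigma\rangle}{N},$$
where $B$ has bounded rank and norm.

The first term is efficient once $Q_W$ approaches $Q$ in each fixed direction. If $W$ comes from other time periods, no rate is needed. The second term is an incidental parameter bias. It is negligible only if a linear functional of $\Sigma$ is estimated with error $o(\sqrt{N/T})$. The first requirement binds in wide panels and the second in long panels, so we estimate $\Sigma$ separately for each.

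## 3 Efficient WPC under Conditional Sparsity

### 3.1 Assumptions

Fix $d,r\ge1$, $\alpha\in(0,1]$, $q\in[0,1)$, and a constant $K$ that is sufficiently large in terms of $d$ and $r$. Let $T=T_N$ and $m=m_N\ge4$. Throughout, $N\to\infty$ and
$$(\log N)^{4/\alpha}\le T. \tag{3.1}$$

**Assumption 3.1.** $(X,\Lambda,F)$ is nonrandom, and:

(i) $\|\beta\|$, $\max_i\|\lambda_i\|$, $T^{-1}\sum_t\|f_t\|^4$ and $\max_iT^{-1}\sum_t\|X_{it}\|^4$ are at most $K$;

(ii) $\nu_r(\Lambda'\Lambda/N)$ and $\nu_r(F'F/T)$ are at least $1/K$;

(iii) $\min_{\operatorname{rank}L\le r}\|X(b)+\Lambda F'-L\|_F^2\ge K^{-1}NT\min(1,\|b\|^2)$ for all $b$.

Random designs independent of $U$ are covered by conditioning, with any serial dependence. Part (iii) follows from Bai and Liao's Assumption 5.1 when its infimum is bounded away from zero. It also admits low-rank regressors. Letting $b\to0$ shows that $V$ has eigenvalues bounded away from zero.

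**Assumption 3.2.** The $u_t$ are i.i.d. with mean zero, and:

(i) the eigenvalues of $\Sigma$ lie in $[1/K,K]$;

(ii) $(E|u_{it}|^p)^{1/p}\le Kp^{1/\alpha}$ for all $p\ge1$;

(iii) $\operatorname{var}(u_t'Gu_t)\le K\|G\|_F^2$ for every matrix $G$;

(iv) $\max_i\sum_j|\Sigma_{ij}|^q\le m$, with $0^0=0$.

Given (i), part (iii) holds with a suitable constant for Gaussian errors, and for linear transforms of independent standardized variables with bounded fourth moments.

Let $\mathcal P_N$ be the class of models satisfying both assumptions. Call an estimator **oracle efficient** if
$$\sqrt{NT}\,V^{1/2}(\hat\beta-\beta)\to^d\mathcal N(0,I_d)$$
along every sequence of models in $\mathcal P_N$. Put
$$\tau=\sqrt{\frac{\log N}T},\qquad \ell=\log(2+N/T),\qquad s=m(T\log N)^{q/2},$$
$$w=m(\ell/T)^{(1-q)/2},\qquad \delta=\min\{1,\ m(T\log N)^{-(1-q)/2}\}.$$
The conditions for the weight and for the bias are
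$$\textbf{(W)}\quad \min\{N/T,\ w\}\to0,\qquad\qquad \textbf{(B)}\quad \delta\sqrt{T/N}\to0 .$$
Together they reduce to the table in Section 1.2. They also imply $s=O(\sqrt{N\log N})$: use (B) along subsequences where $T/N$ is bounded below, and (W) where $T/N\to0$. Hence they imply, for large $N$, the weaker condition
$$s\le N/(\log N)^2. \tag{3.2}$$

### 3.2 The estimator

For a set $\mathcal T$ of $n$ periods, a weight $W$ and a symmetric matrix $A$, let
$$\mathcal X_k=\frac{W^{1/2}X^k_{\mathcal T}}{\sqrt{Nn}},\qquad \mathcal E(b)=\frac{W^{1/2}(Y-X(b))_{\mathcal T}}{\sqrt{Nn}},\qquad G(b)=\mathcal E(b)\mathcal E(b)'-\frac{W^{1/2}AW^{1/2}}N .$$
Let $\tilde\beta(\mathcal T,W,A)$ minimize $\mathcal L(b)=\sum_{j>r}\nu_j(G(b))$ over $\|b\|\le2K$. For $A=0$ this is WPC. Also let $S(b)=n^{-1}\sum_{t\in\mathcal T}(Y_t-X_tb)(Y_t-X_tb)'$.

Split the periods uniformly at random into four folds $\mathcal T_1,\dots,\mathcal T_4$ whose sizes differ by at most one. The constant $C_0$ below is large and $c_0$ is small; both depend only on the fixed constants.

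**Step 1 (pilot, on $\mathcal T_1$).** Set $A_0=0$ and $J=\lceil\log_2T\rceil$. For $j=0,\dots,J$, compute
$$b_j=\tilde\beta(\mathcal T_1,I_N,A_j),\qquad \Pi_j=\Pi(S(b_j)-A_j).$$
Obtain $A_{j+1}$ by soft-thresholding every entry of $S(b_j)-\Pi_j(S(b_j)-A_j)$ at level $\tau_j=\max(2^{-j},C_0\tau)$. Put $\hat\beta_0=b_J$, $\hat P=\Pi_J$, $\hat M=I-\hat P$ and $\hat\Sigma=A_J$. On the other folds define
$$v_t=\hat M(Y_t-X_t\hat\beta_0),\qquad R_k=|\mathcal T_k|^{-1}\sum_{t\in\mathcal T_k}v_tv_t'.$$

**Step 2 (weight, on $\mathcal T_2$).** If $N/T\le w^{1/2}$, set $\tilde\Sigma=R_2+\hat P$. Otherwise set $\tilde\Sigma_{ij}=\psi(R_{2,ij})$, where
$$\psi(x)=x\chi(x/h),\qquad h=\sqrt{\ell/(wT)}.$$
Here $\chi$ is a fixed smooth even function with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Clip the eigenvalues of $\tilde\Sigma$ to $[1/K,K]$ and let $\hat W$ be the inverse.

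**Step 3 (covariance for the bias, on $\mathcal T_3$).** This step is used only when $T\ge N/\log N$ and $\delta<1$, which we call the *corrected case*. Let $n=|\mathcal T_3|$ and $\omega=c_0\sqrt{n\log N}$. Let $\hat\kappa_{2,ij}$ and $\hat\kappa_{3,ij}$ be the second and third sample central moments of $v_{it}v_{jt}$ over $\mathcal T_2$. With $R=R_3+\hat\Sigma-\hat M\hat\Sigma\hat M$, define
$$\check\Sigma_{ij}=R_{ij}-\frac1\omega\exp\Big(\frac{\omega^2\hat\kappa_{2,ij}}{2n}\Big)\sin\Big(\omega R_{ij}+\frac{\omega^3\hat\kappa_{3,ij}}{6n^2}\Big). \tag{3.3}$$
In expectation this acts like a threshold at level $1/\omega$, which is below the noise level $T^{-1/2}$.

**Step 4 (slope, on $\mathcal T_4$).** Let $\tilde\beta=\tilde\beta(\mathcal T_4,\hat W,A)$, with $A=\hat\Sigma$ in the corrected case and $A=0$ otherwise. Evaluate at $\tilde\beta$
$$\hat V_{\mathcal T_4}=\tfrac12\nabla^2\mathcal L,\qquad \hat B_k=(I-\Pi(G))\,\mathcal X_k\mathcal E'\,(\Pi(G)G)^+ .$$
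In the corrected case set
$$\hat\beta_{\mathcal T_4}=\tilde\beta+\hat V_{\mathcal T_4}^{-1}\hat c,\qquad \hat c_k=N^{-1}\langle\hat W^{1/2}\hat B_k\hat W^{1/2},\ \check\Sigma-\hat\Sigma\rangle .$$
Otherwise set $\hat\beta_{\mathcal T_4}=\tilde\beta$. Any quantity that is undefined is set to zero.

Rotate the roles of the folds cyclically. Let $\hat\beta$ and $\hat V$ be the averages of the four results, weighted by fold size.

### 3.3 Weighted convergence

**Proposition 3.1.** *Under (W) and (3.2),*
$$\sup_{\|a\|=1}E\|(Q_{\hat W}-Q)a\|^2\to0 .$$
*If also $T=O(N)$, the same holds with $\hat W-\Sigma^{-1}$ in place of $Q_{\hat W}-Q$.*

**Proposition 3.2.** *Suppose that $T\ge N/\log N$ and (3.2) holds. If $B$ is a function of the data outside $\mathcal T_3$ and $\|B\|_*=O_p(1)$, then*
$$\langle B,\check\Sigma-\Sigma\rangle=O_p\big(m(T\log N)^{-(1-q)/2}\big)+o_p\big(\sqrt{N/T}\big).$$

### 3.4 Limiting distribution

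**Theorem 3.1.** *Along every sequence of models in $\mathcal P_N$:*

*(i) Under (3.2), $\hat\beta-\beta=O_p\big((NT)^{-1/2}+\delta/N\big)$.*

*(ii) Under (W) and (B),*
$$\sqrt{NT}(\hat\beta-\beta)=V^{-1}\Big(\frac{\langle QX^kM_F,U\rangle}{\sqrt{NT}}\Big)_{k\le d}+o_p(1).$$
*Moreover $\hat\beta$ is oracle efficient, and $\hat V-V\to^p0$.*

**Remark 3.1.** The estimator uses $(m,q)$ in Step 2 and in the test $\delta<1$. Both uses can be dropped at a small cost. Take $\hat W$ to be the clipped inverse of $\hat\Sigma$, and correct whenever $T\ge N/\log N$. Part (ii) then holds under (B) and $m\tau^{1-q}\to0$, because Lemma B.1 gives the conclusion of Proposition 3.1 directly. This version already covers the range of Bai and Liao's Theorem 5.1.

**Remark 3.2.** Suppose $T=O(N)$ and (W) holds. Let $\hat\Lambda$ span the range of $\hat P$. For $t\in\mathcal T_4$ put
$$\hat f_t=(\hat\Lambda'\hat W\hat\Lambda)^{-1}\hat\Lambda'\hat W(Y_t-X_t\hat\beta),\qquad H=(\hat\Lambda'\hat W\hat\Lambda)^{-1}\hat\Lambda'\hat W\Lambda.$$
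Then
$$H^{-1}\hat f_t-f_t=(\Lambda'\Sigma^{-1}\Lambda)^{-1}\Lambda'\Sigma^{-1}u_t+o_p(N^{-1/2}).$$
Indeed, the left side equals $(\hat\Lambda'\hat W\Lambda)^{-1}\hat\Lambda'\hat W\{u_t-X_t(\hat\beta-\beta)\}$. The matrix in front is independent of $u_t$, and is within $o_p(N^{-1/2})$ of its oracle version by Proposition 3.1 and Lemma B.1. Also $\|X_t(\hat\beta-\beta)\|=O_p(T^{-1/4})$. This is the factor expansion behind Bai and Liao's Theorem 4.1, for serially independent errors, without separation or $N=o(T^2)$.

## 4 Optimality

**Theorem 4.1.** *An oracle efficient estimator exists if and only if (W) and (B) hold.*

The necessity proof uses only Gaussian errors. For $d=r=1$ it uses designs that satisfy Bai and Liao's Assumption 5.1. So the thresholds are not caused by the larger class considered here.

**Theorem 4.2.** *Under (3.2) there is $c>0$ such that*
$$\liminf_{N\to\infty}\ \inf_{\bar\beta}\ \sup_{P\in\mathcal P_N}P\Big(\|\bar\beta-\beta\|\ge c\big\{(NT)^{-1/2}+\delta/N\big\}\Big)\ge\frac14 .$$
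*Hence (1.3) is the minimax rate.*

The second term of this bound is proved with a rank-one regressor, which Assumption 3.1 allows.

## 5 Conclusion

An unknown sparse covariance obstructs efficiency in two ways: through the weight in wide panels, and through the incidental parameter bias in long panels. Conditions (W) and (B) locate both thresholds exactly. As in Bai and Liao's Theorem 5.1, the errors are serially independent and the factors are strong and known in number. Theorem 4.1 covers every $m\ge4$. We have not determined the minimax rate when (3.2) fails.

## Appendix A. The WPC Criterion

Appendices A–C concern an arbitrary sequence of models in $\mathcal P_N$. The constants $C,c$ depend only on the fixed constants. We use four standard facts.

**(F1)** If $\xi_t$ are independent and centered, with $(E|\xi_t|^p)^{1/p}\le Cp^{1/a}$ for all $p\ge1$ and some $a\in(0,1]$, then for $x\ge1$
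$$P\Big(\Big|\sum_tc_t\xi_t\Big|>C'\big(\|c\|\sqrt x+\max_t|c_t|\,x^{1/a}\big)\Big)\le2e^{-x}$$
(Kuchibhotla and Chakrabortty 2022, Theorem 3.1).

**(F2)** The variance of a function of independent vectors is at most the sum of its expected variances in each vector separately (the Efron–Stein inequality).

**(F3)** Let $G_0\succeq0$ have rank $r$, with nonzero eigenvalues in $[c,C]$. Near $G_0$ in operator norm, $\Pi(G)$ and $(\Pi(G)G)^+$ are contour integrals of the resolvent. Their first two derivatives are therefore bounded, uniformly in the dimension. The derivative $\dot\Pi_G[\Delta]$ has rank at most $2r$, and
$$\dot\Pi_{G_0}[\Delta]=M_{G_0}\Delta G_0^++G_0^+\Delta M_{G_0}.$$
The remainders in our expansions of $\Pi$ have bounded rank, so their operator, Frobenius and nuclear norms are comparable.

**(F4)** If $W$ has eigenvalues in $[1/K,K]$, then $K^{-1}M_\Lambda\preceq Q_W\preceq KM_\Lambda$. Also $Q=(M_\Lambda\Sigma M_\Lambda)^+$ and $Q\Sigma Q=Q$.

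For a fold $\mathcal T$ of size $n$, let $V_{\mathcal T}(W)_{kl}=\langle X^k_{\mathcal T},Q_WX^l_{\mathcal T}M_{F_{\mathcal T}}\rangle/(Nn)$.

**Lemma A.1.** *The following quantities, computed on a fold, differ by $o_p(1)$ from their full-sample values: $F_{\mathcal T}'F_{\mathcal T}/n$, $V_{\mathcal T}(I_N)$, $V_{\mathcal T}(\Sigma^{-1})$, and, uniformly in $\|b\|\le3K$,*
$$(Nn)^{-1}\min_{\operatorname{rank}L\le r}\|(X(b)+\Lambda F')_{\mathcal T}-L\|_F^2 .$$

*Proof.* Let $z_t=(\operatorname{vec}(X_t)'/\sqrt N,f_t')'$, so that $T^{-1}\sum_t\|z_t\|^4\le C$. By the variance formula for sampling without replacement, the fold average of $z_tz_t'$ is within $O_p(T^{-1/2})$ of the full average in Frobenius norm. The same holds for the average of $z_t'Gz_t$, for any fixed $G$ with $\|G\|\le C$.

The first three quantities are Lipschitz functions of such averages. The last is the trace, minus the $r$ largest eigenvalues, of $C_b(n^{-1}\sum_{\mathcal T} z_tz_t')C_b'$, where $C_b$ is affine in $b$ and $\|C_b\|\le C$. Weyl's inequality finishes the proof. ∎

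We now condition on a partition for which these errors are $o(1)$. We drop the subscript $\mathcal T$ from the data matrices. By (F4), $V_{\mathcal T}(W)\succeq cI$ for every $W$ with eigenvalues in $[1/K,K]$.

**Lemma A.2.** *Let $Z_0=S(\beta)-\Lambda(F'F/n)\Lambda'-\Sigma$.*

*(i) $\|Z_0\|_{\max}\le C\tau$ w.p.a.1, and $\|Z_0\|_F=O_p(N/\sqrt T)$.*

*(ii) $N^{-1}\|UU'/n-\Sigma\|=O_p(T^{-3/4}+N^{-1/4}T^{-1/2})$.*

*(iii) For nonrandom $C_1,C_2$, both $E\|C_1UC_2\|_F^2$ and $\operatorname{var}\langle C_1,U'C_2U\rangle$ are at most $C\|C_1\|_F^2\|C_2\|_F^2$.*

*Proof.* (i) Apply (F1) with $x=3\log N$ to the averages of $u_{it}u_{jt}$ and of $f_tu_{it}$. Use $\max_t\|f_t\|\le CT^{1/4}$, (3.1) and a union bound. For the Frobenius bound, each entry has variance $O(1/T)$.

(ii) Let $S_t=u_tu_t'-\Sigma$. Since $\operatorname{tr}(ABAB)\le\operatorname{tr}(A^2B^2)$ for symmetric matrices,
$$E\operatorname{tr}\Big(\sum_tS_t\Big)^4\le nE\operatorname{tr}S_1^4+3n^2\operatorname{tr}\{(ES_1^2)^2\}\le C(nN^4+n^2N^3).$$
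Here we used $ES_1^2\preceq E\|u_1\|^2u_1u_1'\preceq CNI$. This follows from Cauchy–Schwarz and $E(a'u_1)^4\le C\|a\|^4$, a case of Assumption 3.2(iii).

(iii) The first bound follows from $\operatorname{cov}(\operatorname{vec}U)\preceq KI$. For the second, the terms $u_t'C_2u_{t'}$ belonging to distinct unordered pairs $\{t,t'\}$ are uncorrelated. Each has variance at most $C\|C_2\|_F^2$. ∎

In the next two lemmas, $W$ is nonrandom with eigenvalues in $[1/K,K]$. Write
$$\mathcal E_0=\frac{W^{1/2}\Lambda F'}{\sqrt{Nn}},\qquad \mathcal U=\frac{W^{1/2}U}{\sqrt{Nn}},\qquad G_0=\mathcal E_0\mathcal E_0',\qquad P=P_{G_0},\qquad M=I-P,$$
$$B_k=M\mathcal X_k\mathcal E_0^+,\qquad \mathcal S_k(b)=\langle\mathcal X_k,(I-\Pi(G(b)))\mathcal E(b)\rangle,\qquad \epsilon=N^{-1/2}+T^{-1/4}.$$
Lemma A.2(ii) gives $\|\mathcal U\|=O_p(\epsilon)$.

**Lemma A.3.** *Uniformly over symmetric $A$ with $\|A-\Sigma\|\le K\sqrt N$, w.p.a.1,*
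$$\tilde\beta-\beta=\bar V^{-1}\mathcal S(\beta),\qquad \|\tilde\beta-\beta\|\le C\|A-\Sigma\|/N+O_p(T^{-1/2}).$$
*Here $\bar V$ and $\hat V_{\mathcal T}$ equal $V_{\mathcal T}(W)+O_p(\epsilon)$, and $\|\hat B_k-B_k\|=O_p(\epsilon)$.*

*Proof.* Write $\mathcal L$ as a trace minus $r$ eigenvalues, and let $\mathcal L_0$ be the criterion with $U=0$ and $A=0$. In $\mathcal L(b)-\mathcal L(\beta)$ the traces involve the noise only through $\langle\mathcal X_k,\mathcal U\rangle=o_p(1)$. The eigenvalues differ from their noiseless values by $O_p(\epsilon)$. Hence $\mathcal L(b)-\mathcal L(\beta)=\mathcal L_0(b)+o_p(1)$ uniformly. Assumption 3.1(iii) and Lemma A.1 give consistency.

Near $\beta$ we have $\nabla\mathcal L=-2\mathcal S$ and
$$\tfrac12\partial_k\partial_l\mathcal L=\langle\mathcal X_k,(I-\Pi(G))\mathcal X_l\rangle-\langle\mathcal X_k,\dot\Pi_G[\mathcal X_l\mathcal E'+\mathcal E\mathcal X_l']\mathcal E\rangle .$$
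By (F3), this expression and the formula for $\hat B_k$ are Lipschitz in $(G,\mathcal E)$ in operator norm. At $(G_0,\mathcal E_0)$ they equal $V_{\mathcal T}(W)_{kl}$ and $B_k$. The point $(G(b),\mathcal E(b))$ is within $O_p(\epsilon)+C\|b-\beta\|$ of $(G_0,\mathcal E_0)$.

The first-order condition gives the identity, with $\bar V$ the average of $\frac12\nabla^2\mathcal L$ on the segment from $\beta$ to $\tilde\beta$. Finally,
$$|\mathcal S_k(\beta)|\le|\langle\mathcal X_k,M\mathcal U\rangle|+C\|\Pi(G(\beta))-P\|\le O_p((NT)^{-1/2})+C\frac{\|Z_0\|+\|A-\Sigma\|}N .$$
This gives the bound on $\tilde\beta-\beta$, which is $O_p(\epsilon)$. The remaining claims follow. ∎

**Lemma A.4.** *Let $\zeta_k=\langle Q_WX^kM_F,U\rangle/(Nn)$.*

*(i) If $T<N/\log N$ and $A=0$, then $\mathcal S_k(\beta)=\zeta_k+o_p((NT)^{-1/2})$.*

*(ii) If $T\ge N/\log N$, $A$ is nonrandom and $a=\|A-\Sigma\|/N\le K/\sqrt N$, then*
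$$\mathcal S_k(\beta)=\zeta_k+N^{-1}\langle W^{1/2}B_kW^{1/2},A-\Sigma\rangle+O_p(\epsilon a)+o_p((NT)^{-1/2}).$$

*Proof.* All quantities are evaluated at $\beta$. Put $\tilde{\mathcal E}=\mathcal E_0+\mathcal UP_F$, which has rank $r$ w.p.a.1, and $\tilde G=\tilde{\mathcal E}\tilde{\mathcal E}'$. Then
$$G=\tilde G+\mathcal H,\qquad \mathcal H=\mathcal UM_F\mathcal U'-W^{1/2}AW^{1/2}/N .$$
We have the exact decomposition
$$\mathcal S_k=\zeta_k+\langle\mathcal X_k,(I-\Pi(G))\tilde{\mathcal E}\rangle+\langle\mathcal X_kM_F\mathcal U',P-\Pi(G)\rangle. \tag{A.1}$$
By Lemma A.2(iii), $\|\mathcal UP_F\|_F$ and $\|\mathcal X_kM_F\mathcal U'\|_F$ are $O_p(n^{-1/2})$. Expand $\Pi$ at $\tilde G$, and then replace $(\tilde G,\tilde{\mathcal E})$ by $(G_0,\mathcal E_0)$ in the linear term. This shows that the middle term of (A.1) is
$$-\langle B_k,\mathcal H\rangle+O_p\big(\|\mathcal H\|^2+n^{-1/2}\|\mathcal H\|\big). \tag{A.2}$$
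The last term of (A.1) is $O_p(n^{-1}+n^{-1/2}\|\mathcal H\|)$. Thus
$$\mathcal S_k=\zeta_k-\langle B_k,\mathcal H\rangle+O_p(\|\mathcal H\|^2+n^{-1}). \tag{A.3}$$
Apart from $\|\mathcal H\|=o_p(1)$, this derivation used only $\operatorname{cov}(\operatorname{vec}U)\preceq KI$. It therefore also applies to the transposed panel.

Let $\mathcal H^\dagger=\mathcal U'M\mathcal U-E\,\mathcal U'M\mathcal U$. The subtracted mean is a multiple of $I_n$. By Lemma A.2(iii), for nonrandom $C_1$,
$$\langle C_1,\mathcal H^\dagger\rangle=O_p\Big(\frac{\|C_1\|_F}{n\sqrt N}\Big),\qquad \|\mathcal H^\dagger\|_F=O_p(N^{-1/2}). \tag{A.4}$$

(i) When $A=0$, we have $(I-\Pi(\mathcal E\mathcal E'))\mathcal E=\mathcal E(I-\Pi(\mathcal E'\mathcal E))$. Subtracting a multiple of $I_n$ does not change $\Pi$. So the transposed form of (A.3) holds with $\mathcal H^\dagger$ in place of $\mathcal H$. By (A.4),
$$\mathcal S_k=\zeta_k+O_p(T^{-1}N^{-1/2}+N^{-1}),$$
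and the remainder is $o_p((NT)^{-1/2})$.

(ii) We have
$$N\mathcal H=W^{1/2}\{(UU'/n-\Sigma)-UP_FU'/n+(\Sigma-A)\}W^{1/2}.$$
Lemma A.2 gives $\|\mathcal H\|\le Ca+O_p(T^{-1/2}N^{-1/5})$. In $\langle B_k,\mathcal H\rangle$, the first two parts contribute $O_p(N^{-1}T^{-1/2})$ and $O_p(N^{-1}T^{-1})$. The third part gives the stated bias.

It remains to sharpen the last term of (A.1). By (F3),
$$\Pi(G)-P=\Theta+\Theta'+O_p(\|\mathcal H\|+n^{-1}),\qquad \Theta=M\mathcal U\mathcal E_0^+.$$
Since $\Theta=\Theta P$,
$$|\langle\mathcal X_kM_F\mathcal U',\Theta\rangle|\le\|\mathcal X_kM_F\mathcal U'P\|_F\|\Theta\|_F=O_p(n^{-1}N^{-1/2}).$$
The matrix $\mathcal E_0^+\mathcal X_kM_F$ has trace zero, so (A.4) gives
$$\langle\mathcal X_kM_F\mathcal U',\Theta'\rangle=\operatorname{tr}(\mathcal E_0^+\mathcal X_kM_F\mathcal H^\dagger)=O_p(n^{-1}N^{-1/2}).$$
Together with (A.2), the remainders total
$$O_p\big(a^2+aT^{-1/2}+T^{-1}N^{-1/5}+T^{-3/2}\big).$$
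The last two terms are $o((NT)^{-1/2})$ because $T\ge N/\log N$. ∎

## Appendix B. Covariance Estimation

### B.1 The pilot

**Lemma B.1.** *Under (3.2), w.p.a.1,*
$$\|\hat P\|_{\max}\le C/N,\qquad \|\hat M\Lambda\|_{2,\infty}+\|\hat\beta_0-\beta\|\le C\tau,\qquad \|\hat\Sigma-\Sigma\|_1\le\min\{Cm\tau^{1-q},K\sqrt N\}.$$
*Moreover, $\|\hat P-P_\Lambda\|+\|\hat\beta_0-\beta\|=O_p(T^{-1/2})$.*

*Proof.* Let $e_j=\|A_j-\Sigma\|_1/N$, so that $e_0\le K/\sqrt N$. The following bounds hold w.p.a.1, simultaneously for all $j$ with $e_j\le K/\sqrt N$, with constants that do not involve $C_0$.

Lemma A.3 gives $\|b_j-\beta\|\le C(\tau+e_j)$, since $\tau\sqrt T\to\infty$. By Cauchy–Schwarz, $\|S(b_j)-S(\beta)\|_{\max}\le C\|b_j-\beta\|$. Write
$$S(b_j)-A_j=L+H,\qquad L=\Lambda(F'F/n)\Lambda'.$$
By Lemma A.2(i),
$$\|H+A_j-\Sigma\|_{\max}\le C(\tau+e_j),\qquad \eta:=\|H\|_1/N\le C(\tau+e_j)=o(1).$$

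Let $\Xi$ hold the $r$ leading orthonormal eigenvectors of $L+H$. Their eigenvalues are at least $cN$, so the eigenvector equation gives
$$cN\|\Xi\|_{2,\infty}\le C\sqrt N+N\eta\|\Xi\|_{2,\infty}.$$
Hence $\|\Xi\|_{2,\infty}\le C/\sqrt N$ and $\|\Pi_j\|_{\max}\le C/N$. With $M_j=I-\Pi_j$, we also get $\|M_j\|_1\le C$.

The identity $M_j(L+H)\Xi=0$ yields
$$M_j\Lambda=-M_jH\Xi\{(F'F/n)\Lambda'\Xi\}^{-1}.$$
The inverse has norm at most $C/\sqrt N$, because $\Xi'L\Xi\succeq cNI$. Thus $\|M_j\Lambda\|_{2,\infty}\le C\eta$. The matrix to be thresholded, minus $\Sigma$, equals
$$(H+A_j-\Sigma)+(M_jHM_j-H)+M_jLM_j .$$
Its entries are therefore at most $C_1(\tau+e_j)$ in absolute value, for a constant $C_1$.

Take $C_0\ge\max(2C_1,1)$. Suppose $C_1e_j\le\tau_j/2$, as is true for $j=0$. Then soft thresholding gives $|A_{j+1}-\Sigma|\le\min(|\Sigma|,2\tau_j)$ entrywise. Hence $e_{j+1}\le K/\sqrt N$. Using $m\tau^{-q}\le s$ and (3.2),
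$$e_{j+1}\le m(2\tau_j)^{1-q}/N\le4\tau_{j+1}/(\log N)^2 .$$
This continues the induction.

Since $\tau_{J-1}=C_0\tau$, we obtain $e_J\le Cm\tau^{1-q}/N\le CT^{-1/2}$ and the first three claims. The last claim follows from Lemma A.3 and
$$\|\hat P-P_\Lambda\|\le C\|H\|/N\le C\big(e_J+\|Z_0\|_F/N+\|b_J-\beta\|\big). \qquad ∎$$

For the rest of this appendix, condition on $\mathcal T_1$ and on the event in Lemma B.1. The vectors $v_t=\hat Mu_t+\mu_t$ are then independent, with $\mu_t=\hat M\{\Lambda f_t+X_t(\beta-\hat\beta_0)\}$. Since $\|\hat M\|_1\le C$,
$$|\mu_{it}|\le C\tau T^{1/4}\le C,\qquad \frac1T\sum_t\mu_{it}^2\le C\tau^2,\qquad \bar\mu:=\frac1T\sum_t\|\mu_t\|^2=O_p(N/T). \tag{B.1}$$
The $v_{it}$ satisfy Assumption 3.2(ii) with a larger constant, and
$$\operatorname{var}(v_t'Gv_t)\le C(1+\|\mu_t\|^2)\|G\|_F^2. \tag{B.2}$$
On the fold in use, of size $n$, write $\xi_t=v_tv_t'-Ev_tv_t'$ and $Z=n^{-1}\sum_t\xi_t$.

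### B.2 Proof of Proposition 3.1

By passing to subsequences we may treat the two cases of Step 2 separately. In each we show, for a suitable $\Sigma_*$, that
$$\eta^2:=\sup_{\|a\|=1}E\|(\tilde\Sigma-\Sigma_*)a\|^2=o_p(1). \tag{B.3}$$

*Case $N/T\le w^{1/2}$.* Here (W) gives $N/T\to0$. Take $\Sigma_*=M_\Lambda\Sigma M_\Lambda+P_\Lambda$. Then
$$\|E\tilde\Sigma-\Sigma_*\|\le C(\|\hat P-P_\Lambda\|+\bar\mu),\qquad E\|Za\|^2\le C(1+\bar\mu)N/T,$$
the latter by (B.2). This proves (B.3).

*Case $N/T>w^{1/2}$.* Here (W) gives $w\to0$. This is the case that applies when $T=O(N)$. Take $\Sigma_*=\Sigma$ and write
$$R_2=\Sigma+D+Z,\qquad D=\hat M\Sigma\hat M-\Sigma+n^{-1}\sum_t\mu_t\mu_t'.$$
Then $\|D\|_F\le C(1+\bar\mu)$ and $\|D\|_{\max}\le C(N^{-1/2}+\tau^2)\le h/4$ for large $N$.

The function $\psi(x)-x$ is bounded by $2h$ and is $C$-Lipschitz. Therefore, entrywise,
$$|\psi(\Sigma+D+Z)-\psi(D+Z)-\Sigma|\le C\min(|\Sigma|,h).$$
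The matrix inside the absolute value has operator norm at most $Cmh^{1-q}=Cw^{(1+q)/2}\to0$. It remains to treat $\psi(D+Z)$.

By (F1) and (3.1), for all $i,j$ and all $c_t\in\{-1,0,1\}$,
$$P\Big(\Big|n^{-1}\sum_tc_t\xi_{t,ij}\Big|>h/4\Big)\le\pi:=2\exp(-cw^{-\alpha/4}\ell).$$
Note that $\sqrt\pi\,(1+N/T)^2\to0$. Also $|\psi^{(k)}(x)|\le Ch^{1-k}1\{|x|\ge h\}$ for $k=1,2,3$, and $h^2\ge c/T$.

For the mean, $|E\psi(D_{ij}+Z_{ij})-E\psi(Z_{ij})|\le C\pi|D_{ij}|$. As $\psi$ is odd,
$$2E\psi(Z_{ij})=E\psi(Z_{ij})-E\psi(-Z_{ij}).$$
Change the signs of the summands of $Z_{ij}$ one at a time. In each change the Taylor terms up to order two cancel in expectation. By Cauchy–Schwarz, the remainder is at most $Ch^{-2}n^{-3}\sqrt\pi$. Hence $|E\psi(Z_{ij})|\le C\sqrt\pi/T$, and
$$\|E\psi(D+Z)\|_F\le C\sqrt\pi\,(1+\bar\mu+N/T)=o_p(1).$$

For the variance, let $g_i=\sum_ja_j\psi(D_{ij}+Z_{ij})$ with $\|a\|=1$. Expand $g_i$ around $Z-\xi_t/n$, which does not involve $v_t$. By (B.2), the linear term has second moment at most $Cn^{-2}(1+\|\mu_t\|^2)\pi$. By Minkowski and Cauchy–Schwarz, the remainder has $L^2$ norm at most $Ch^{-1}n^{-2}\sqrt N\pi^{1/4}$. Now (F2) gives
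$$\sum_i\operatorname{var}(g_i)\le C\sqrt\pi\{(1+\bar\mu)N/T+N^2/T^2\}=o_p(1).$$
This proves (B.3).

*Passing to the inverse.* We have $\hat W=g(\tilde\Sigma)$ and $\Sigma_*^{-1}=g(\Sigma_*)$ for a $K^2$-Lipschitz function $g$. Cut $[1/K,K]$ into $k$ equal intervals with midpoints $x_j$. Split a unit vector $a$ into the corresponding spectral components $a_j$ of $\Sigma_*$. By the spectral theorem,
$$\|(g(\tilde\Sigma)-g(x_j)I)a_j\|\le K^2\|(\tilde\Sigma-x_jI)a_j\|,$$
and likewise for $\Sigma_*$. Summing over $j$,
$$\{E\|(\hat W-\Sigma_*^{-1})a\|^2\}^{1/2}\le C\sqrt k\,(\eta+1/k).$$
Let $N\to\infty$ and then $k\to\infty$. Boundedness of $\hat W$ removes the conditioning.

Finally, $Q_{\Sigma_*^{-1}}=Q$ by (F4). The formula for $Q_W$ gives
$$\|(Q_{\hat W}-Q)a\|\le C\|(\hat W-\Sigma_*^{-1})a\|+C\|(\hat W-\Sigma_*^{-1})P_\Lambda\|_F .$$
Both terms tend to zero in $L^2$, uniformly in $a$. ∎

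### B.3 Proof of Proposition 3.2

Condition on all folds except $\mathcal T_3$, and assume $\|B\|_*\le1$. Here $N\le T\log N$, so $\log N\le2\log T$.

By (B.1), $|\mu_{it}|\le CT^{-1/5}$. Hence the first three moments of $v_{it}v_{jt}$ vary with $t$ by at most $CT^{-1/5}$. By Markov's inequality with eighth moments, each sample moment on $\mathcal T_2$ deviates from its mean by more than $T^{-1/5}$ with probability $O(T^{-12/5})$. A union bound shows that, w.p.a.1,
$$|\hat\kappa_{k,ij}-E\xi_{t,ij}^k|\le CT^{-1/5}\qquad\text{for all } i,j,\ t\in\mathcal T_3,\ k=2,3. \tag{B.4}$$
We take $c_0$ so small that the exponential in (3.3) is then at most $\gamma=N^{1/10}$.

*Mean.* We have $R=\Sigma+D+Z$, where now
$$D=(\hat\Sigma-\Sigma)-\hat M(\hat\Sigma-\Sigma)\hat M+n^{-1}\sum_t\mu_t\mu_t'.$$
Thus $\|D\|_{\max}\le C(\eta_1+\eta_2)$ with $\eta_1=m\tau^{1-q}/N$ and $\eta_2=\tau^2$.

Fix an entry and omit its indices. Expand $\log Ee^{\mathrm i\omega\xi_t/n}$ to third order, with remainder $O(\omega^4/n^4)$. Then (B.4) gives
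$$\exp\Big(\frac{\omega^2\hat\kappa_2}{2n}+\mathrm i\frac{\omega^3\hat\kappa_3}{6n^2}\Big)Ee^{\mathrm i\omega Z}=e^{x+\mathrm iy},$$
where $|x|\le\bar x:=CT^{-1/5}\log N$ and $|y|\le\bar y:=CT^{-7/10}(\log N)^2$. Consequently
$$|E\check\Sigma-\Sigma|=\Big|D-\frac{e^x}\omega\sin(\omega D+\omega\Sigma+y)\Big|\le C\Big\{\min(|\Sigma|,\omega^{-1})+\frac{\bar y}\omega+\bar x|D|+\omega^2|D|^3\Big\}.$$
Summing over a row,
$$\|E\check\Sigma-\Sigma\|_1\le C\Big\{m\omega^{q-1}+\frac{N\bar y}\omega+\sum_{l=1,2}N\eta_l(\bar x+\omega^2\eta_l^2)\Big\}.$$
We have $N\eta_1\le Cm\omega^{q-1}\log N$, and $\omega\eta_1\le C(s/N)\log N\le C/\log N$ by (3.2). So the term $l=1$ is $o(m\omega^{q-1})$. The term $l=2$ and $N\bar y/\omega$ are at most $C(N/T)T^{-1/5}(\log N)^2=o(\sqrt{N/T})$. Since $\|B\|_*\le1$, the mean of $\langle B,\check\Sigma-\Sigma\rangle$ has the required order.

*Variance.* Write (3.3) as $\check\Sigma_{ij}=\psi_{ij}(R_{ij})$, so that $|\psi_{ij}^{(k)}|\le2\gamma\omega^{k-1}$ for $k\ge1$. Expand $\langle B,\check\Sigma\rangle$ around $R-v_tv_t'/n$. With $z_t=(v_{1t}^2,\dots,v_{Nt}^2)'$, the part involving $v_t$ is
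$$n^{-1}v_t'B^{(1)}v_t+\tfrac12n^{-2}z_t'B^{(2)}z_t+\text{remainder}.$$
The matrices $B^{(k)}$ are independent of $v_t$ and satisfy $\|B^{(k)}\|_F\le2\gamma\omega^{k-1}$. Since $\sum_{ij}|B_{ij}|\le N$, the remainder has $L^2$ norm at most $C\gamma\omega^2N/n^3$.

We claim that
$$\operatorname{var}(z_t'Gz_t)\le CN^{7/4}\|G\|_F^2 .$$
Let $\|G\|_F=1$ and $\tilde z=z_t-Ez_t$. Assumption 3.2(iii) and $|\mu_{it}|\le C$ give $\operatorname{cov}(z_t)\preceq CI$. So the terms linear in $\tilde z$ have variance at most $CN$. For $\phi=\tilde z'G\tilde z$ we have
$$E|\phi|\le C\|G\|_*\le C\sqrt N,\qquad E|\phi|^3\le E\|\tilde z\|^6\le CN^3.$$
Hence $E\phi^2\le(E|\phi|\,E|\phi|^3)^{1/2}\le CN^{7/4}$, which proves the claim.

Now (F2), (B.2) and $\bar\mu\le CN\tau^2\le C(\log N)^2$ yield
$$\operatorname{var}\langle B,\check\Sigma\rangle\le CN^{1/5}\Big\{\frac{(\log N)^2}T+\frac{N^{7/4}\log N}{T^2}+\frac{N^2(\log N)^2}{T^3}\Big\}=o(N/T). \qquad ∎$$

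## Appendix C. Proof of Theorem 3.1

Condition on $\mathcal T_1$ and $\mathcal T_2$, and apply Lemmas A.3 and A.4 on $\mathcal T=\mathcal T_4$ with $W=\hat W$. We claim that
$$\hat\beta_{\mathcal T}-\beta=\bar V^{-1}\zeta+O_p(\delta/N)+o_p((NT)^{-1/2}). \tag{C.1}$$

If $T<N/\log N$, this is Lemma A.4(i). If $T\ge N/\log N$ and $\delta=1$, it is Lemma A.4(ii) with $a\le K/N$.

In the corrected case, $a\le Cm\tau^{1-q}/N\le C(\delta/N)\log N$. Split
$$\check\Sigma-\hat\Sigma=(\check\Sigma-\Sigma)-(\hat\Sigma-\Sigma)$$
in the definition of $\hat c$. By Lemma A.3, the second part cancels the bias in Lemma A.4(ii) up to $O_p(\epsilon a)=o_p(\delta/N)$. The matrix $\hat W^{1/2}\hat B_k\hat W^{1/2}$ has rank at most $r$, has norm $O_p(1)$, and does not involve $\mathcal T_3$. By Proposition 3.2, the first part contributes $O_p(\delta/N)+o_p((NT)^{-1/2})$. This proves (C.1).

Part (i) follows because $\zeta=O_p((NT)^{-1/2})$.

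For (ii), condition (B) makes $\delta/N$ negligible. Proposition 3.1, applied column by column, gives
$$E\|(Q_{\hat W}-Q)X^k_{\mathcal T}M_{F_{\mathcal T}}\|_F^2=o(NT).$$
As $\hat W$ is independent of $U_{\mathcal T}$, we may replace $Q_{\hat W}$ by $Q$ in $\zeta$ and in $V_{\mathcal T}$. Lemma A.1 then shows that $\bar V$ and $\hat V_{\mathcal T}$ equal $V+o_p(1)$. Averaging over the folds,
$$\hat\beta-\beta=V^{-1}\Big(\frac{\langle QX^k\tilde M,U\rangle}{NT}\Big)_{k\le d}+o_p((NT)^{-1/2}),$$
where $\tilde M$ is block diagonal with blocks $M_{F_{\mathcal T}}$.

The range of $\tilde M$ lies in that of $M_F$, so $M_F-\tilde M$ is a projection. Therefore
$$\operatorname{var}\langle QX^k(M_F-\tilde M),U\rangle=NT\Big\{V_{kk}-\sum_{\mathcal T}\frac{|\mathcal T|}TV_{\mathcal T}(\Sigma^{-1})_{kk}\Big\}=o(NT).$$
This proves the expansion.

For a unit vector $b$, let $z_t$ be the $t$th column of $QX(b)M_F$. Then $\sum_tz_t'u_t$ has variance $NT\,b'Vb$. Since $\|z_t\|\le C(\|X_t\|_F+\sqrt N\|f_t\|)$,
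$$\sum_tE(z_t'u_t)^4\le C\sum_t\|z_t\|^4\le CN^2T .$$
Lyapunov's theorem and the Cramér–Wold device complete the proof. ∎

## Appendix D. Proofs of Theorems 4.1 and 4.2

Sufficiency in Theorem 4.1 is Theorem 3.1(ii). We now prove the lower bounds, which also cover randomized estimators. Symbols introduced below are local to each subsection.

Take $d=r=1$, and choose four disjoint blocks of $p$ units, with $p\asymp N$. Let $\iota_1,\dots,\iota_4$ be their indicator vectors. Let $g,\tilde g,\bar g\in\{\pm1\}^T$ be periodic sequences with pairwise inner products $O(1)$. Set
$$X=\iota_1g'+\varepsilon\,\iota_4\tilde g',\qquad \varepsilon\in\{0,1\}.$$
Errors are Gaussian, and are correlated only between blocks 1 and 2.

For larger $d$ and $r$, give each further regressor or factor its own block and its own such sequence, and set the further slopes to zero. These blocks have the same law under all hypotheses, and $V$ is diagonal. The arguments then apply to the first coordinate of $\beta$.

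In both constructions, $X(b)+\Lambda F'$ is a product of three matrices. The middle one is diagonal with entries $b$ or $1$. The outer ones have singular values of exact order $\sqrt N$ and $\sqrt T$. This verifies Assumption 3.1(iii). For $\varepsilon=1$, $M_\Lambda X$ has two singular values of order $\sqrt{NT}$, which gives Bai and Liao's Assumption 5.1 when $d=r=1$.

Let $p_\Delta$ be the density of $T$ independent $\mathcal N(0,\Omega+\Delta)$ vectors. For perturbations that are small relative to $\Omega$, Gaussian integration gives
$$\int\frac{p_{\Delta_1}p_{\Delta_2}}{p_0}=\det(I-\Omega^{-1}\Delta_1\Omega^{-1}\Delta_2)^{-T/2}. \tag{D.1}$$

### D.1 Necessity of (B), and Theorem 4.2

Suppose $\delta\sqrt{T/N}\ge c_1>0$ along a subsequence. Then $T\ge c_1^2N$ and $s\ge c_1\sqrt{N\log N}$. Take any $\theta$ with
$$0<\theta\le c_2\min\{\delta/N,\ (T\log N)^{-1/2}\}, \tag{D.2}$$
where $c_2$ is a small constant depending only on $q$. We construct two priors, with $\beta=\pm\theta$, that blocks 1 and 2 cannot distinguish.

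*A law with vanishing odd moments.* Let $k=\lceil20\log N\rceil$ and $h=\tau/k$. Then $h\asymp(T\log N)^{-1/2}$ and $\theta\le h/4$. Put
$$x_j=\tau\sin\frac{(2j-1)\pi}{4k},\qquad j=1,\dots,k,$$
so that $jh/2\le x_j\le\pi jh/2$. The points $\pm x_j/\tau$ are the zeros of the Chebyshev polynomial $\mathsf T_{2k}$, and $|\mathsf T_{2k}'|\ge2k$ there. For every odd polynomial $\phi$ of degree less than $2k$, Lagrange interpolation gives
$$\phi(\theta)=\sum_j\gamma_j\phi(x_j),\qquad \gamma_j=\frac{\tau\mathsf T_{2k}(\theta/\tau)}{\mathsf T_{2k}'(x_j/\tau)}\cdot\frac{2\theta}{\theta^2-x_j^2},\qquad |\gamma_j|\le\frac{6\theta}{hj^2}.$$
Let $\xi$ take the value $-\theta$ with weight $1$ and the value $\operatorname{sgn}(\gamma_j)x_j$ with weight $|\gamma_j|$, the weights being normalized to sum to one. Then $\xi$ and $-\xi$ have the same moments up to order $2k$. Since $q<1$,
$$|\xi|\le\tau,\qquad E\xi^2\le C\theta\tau,\qquad E|\xi+\theta|^q\le C\theta h^{q-1}. \tag{D.3}$$

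*The priors.* Let $\Xi$ be $p\times p$ with i.i.d. entries distributed as $\xi$. Under $\beta=\pm\theta$, take
$$\Lambda=\iota_2-\beta\iota_1,\qquad f_t=g_t+e_t,$$
with $e_t$ i.i.d. $\mathcal N(0,1)$. Give the errors unit variances, and cross-covariance $\pm(\Xi+\theta\mathbf{11}')$ between blocks 1 and 2.

For a $p\times p$ matrix with independent centered entries, bounded by $\tau$ and with variance at most $\sigma^2$, the matrix Bernstein inequality (Tropp 2012, Theorem 1.6) bounds the probability that its norm exceeds $x$ by
$$2p\exp\{-x^2/(2p\sigma^2+2\tau x/3)\}.$$
By (D.2) and (D.3), $P(\|\Xi\|>1/4)\le2p\,e^{-c/\tau}=o(N^{-2})$. The same bound holds if some entries are negated or set to zero. Also $p\theta\le1/4$.

Each row or column sum of $|\Xi_{ij}+\theta|^q$ has mean at most $CN\theta h^{q-1}\le m/8$. Its terms are bounded by $(2\tau)^q$, and $m\tau^{-q}\ge N^{1/3}$ for large $N$. By Chernoff's bound, all these sums are at most $m/2$ w.p.a.1. Thus both priors lie in $\mathcal P_N$ w.p.a.1. Where the covariance is not positive definite, define the law of the data arbitrarily.

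*Indistinguishability.* Integrate out $e_t$. Given $\Xi$, the observations in blocks 1 and 2 are independent over $t$ and Gaussian. Their mean does not depend on $\beta$, and their covariance is
$$\begin{pmatrix}I+\theta^2\mathbf{11}'&\pm\Xi\\ \pm\Xi'&I+\mathbf{11}'\end{pmatrix}.$$
Pass from $\Xi$ to $-\Xi$ by negating one entry at a time. At each step condition on the other entries. Except with probability $o(N^{-2})$, the covariance is $\Omega\pm\xi\Delta$, where $\Omega\succeq\frac34I$ and $\Delta$ has rank two and norm one. By (D.1),
$$\int\frac{p_{x\Delta}\,p_{y\Delta}}{p_0}=\sum_la_l(xy)^l,\qquad a_l\ge0,\qquad \sum_la_lz^l\le(1-4z)^{-T}\quad(0\le z<1/4).$$
The two mixtures $\bar p_\pm=Ep_{\pm\xi\Delta}$ therefore satisfy
$$\int\frac{(\bar p_+-\bar p_-)^2}{p_0}=\sum_la_l\{E\xi^l-E(-\xi)^l\}^2\le4\sum_{l>2k}a_l\tau^{2l}\le4^{1-2k}(1-16\tau^2)^{-T}\le4N^{-23}.$$
Summing over the $p^2$ steps shows that the total variation distance tends to zero.

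Only block 4 carries further information, and it is independent of the rest. So the average probability of deciding the sign of $\beta$ correctly is at most
$$\Phi\big(\theta\sqrt{\varepsilon pT}\big)+o(1), \tag{D.4}$$
where $\Phi$ is the standard normal distribution function.

*Necessity of (B).* Take $\varepsilon=1$ and $\theta=c_3/\sqrt{pT}$. This satisfies (D.2) for small $c_3>0$. Under the priors,
$$g'M_Fg/T\to^p1/2,\qquad \tilde g'M_F\tilde g/T\to^p1,\qquad \iota_1'Q\iota_1\ge\tfrac23\,p/(1+\theta^2).$$
Hence $NV\ge5p/4$ w.p.a.1. The sign of an oracle efficient estimator would be correct with probability at least $\Phi(c_3\sqrt{5/4})-o(1)$. This contradicts (D.4).

*Proof of Theorem 4.2.* Where $\delta/N\ge(NT)^{-1/2}$, take $\varepsilon=0$ and $\theta=c_2\delta/N$. This satisfies (D.2) because $s\le N$. By (D.4), any estimator errs by at least $\theta$ with probability at least $1/2-o(1)$. Elsewhere, fix a design and $\Sigma=I$, and apply the Gaussian two-point bound to $\beta=\pm c(NT)^{-1/2}$. ∎

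### D.2 Necessity of (W)

Suppose $N/T\ge c_1$ and $w\ge c_1$ along a subsequence. Take $\varepsilon=1$, $\Lambda=\iota_3$ and $F=\bar g$. Put
$$\mu=\tfrac12\sqrt{\ell/T},\qquad k=\lfloor c_2/\mu\rfloor,$$
with $c_2$ small in terms of $c_1$. Then $k\le p$, and $k/\log N\to\infty$ by (3.1).

Let $H$ be $p\times p$ with independent rows. Row $i$ equals $\sigma_i\mu$ on a uniformly random set of $k$ columns and is zero elsewhere, where the $\sigma_i$ are independent uniform signs. Give the errors variance 2, and let $H$ be the covariance of block 2 with block 1.

W.p.a.1 every column of $H$ has at most $2k$ nonzero entries. Call $H$ *good* if every column has at most $3k$. For good $H$ we have $\|\Sigma-2I\|_1\le3c_2$ and $3k\mu^q\le m/2$, so the model lies in $\mathcal P_N$. For other $H$, define the laws arbitrarily.

Let $U^\circ$ have i.i.d. $\mathcal N(0,\Sigma-I)$ columns. We show that an oracle efficient estimator would recover almost all the signs from $U^\circ$, and then that this is impossible.

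*Efficiency reveals the signs.* Fix a sequence of good $H$. Let
$$\mathsf W=\Sigma^{-1}X,\qquad \mathcal I=\langle X,\mathsf W\rangle,\qquad \Delta=\langle\mathsf W,Y-\Lambda F'\rangle/\sqrt{\mathcal I}.$$
Since $QX=\Sigma^{-1}X$, we have $NTV/\mathcal I\to1$. The likelihood ratio of $\beta=\mathcal I^{-1/2}$ to $\beta=0$ is $e^{\Delta-1/2}$.

Let $\phi(Y)$ be the conditional probability, given the data, that the estimator is positive. Let $\phi^*=1\{\Delta>0\}$. Both tests have limiting size $1/2$ and limiting power $\Phi(1)$. So under $\beta=0$,
$$E\,|\phi^*-\phi|\,|e^\Delta-1|=E(\phi^*-\phi)(e^\Delta-1)\to0 .$$
It follows that $E|\phi-\phi^*|\to0$.

Let $\mathsf G$ be an independent $N\times T$ standard Gaussian matrix, and define
$$\hat{\mathsf W}=E\big[\mathsf G\,\phi(\Lambda F'+U^\circ+\mathsf G)\mid U^\circ\big].$$
This statistic is a function of $U^\circ$ alone. With $\phi^*$ in place of $\phi$, the same expression equals $\rho\mathsf W_1$, where
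$$\mathsf W_1=\mathsf W/\|\mathsf W\|_F,\qquad \rho=\Phi'(\langle\mathsf W_1,U^\circ\rangle).$$
Note that $1/\rho=O_p(1)$. The entries of $\mathsf G$ are orthonormal, so Bessel's inequality gives
$$E\|\hat{\mathsf W}-\rho\mathsf W_1\|_F^2\le E|\phi-\phi^*|^2\to0. \tag{D.5}$$

Row $i$ of $\mathsf W$ in block 2 equals $y_ig'$, where $y=-H(4I-H'H)^{-1}\mathbf 1$. The entries of $H'H$ are nonnegative, so $(4I-H'H)^{-1}\mathbf 1\ge\mathbf 1/4$ entrywise. Hence
$$-\sigma_iy_i\ge k\mu/4\ge c_2/8 .$$
Also $\|\mathsf W\|_F\le C\sqrt{NT}$. Put $\hat\sigma_i=-\operatorname{sgn}(\hat{\mathsf W}g)_i$. Each error $\hat\sigma_i\ne\sigma_i$ contributes at least $c\rho^2/N$ to the squared norm in (D.5). So the expected fraction of errors tends to zero, uniformly over good $H$.

*The signs cannot be recovered.* Fix $i$ and condition on the other rows of $H$, assuming that their column counts are at most $2k$. Let $\Omega$ be $\Sigma-I$ with row $i$ of $H$ set to zero. Then $\|\Omega^{-1}\|_1\le2$.

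Let $\bar p_\pm$ be the density of $U^\circ$ given $\sigma_i=\pm1$. Let $h,\tilde h$ be independent copies of row $i$ with that sign, padded with zeros. By (D.1),
$$\int\frac{\bar p_\pm^2}{p_0}=E(1-h'\Omega^{-1}\tilde h)^{-T}\le E\exp\Big(\frac\ell2\sum_{j\in\operatorname{supp}h}z_j\Big),\qquad z_j=\frac{|(\Omega^{-1}\tilde h)_j|}\mu .$$
Here $z_j\le2$ and $\sum_jz_j\le2k$. For convex functions of the sum, sampling without replacement is dominated by sampling with replacement (Hoeffding 1963, Theorem 4). The right side is therefore at most
$$\Big\{1+\frac kp(e^\ell-1)\Big\}^k\le\exp\Big\{\frac{k^2}p\Big(1+\frac NT\Big)\Big\}\le\exp\{Cc_2^2(1+1/c_1)\}\le\frac54 .$$
Each $\bar p_\pm$ is thus within $1/4$ of $p_0$ in total variation. Any estimator of $\sigma_i$ errs with probability at least $1/4-o(1)$, uniformly in $i$. This contradicts the previous step and completes the proof of Theorem 4.1. ∎
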